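\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Contact Cohomology of Arbitrary Order]
{Contact Cohomology of Arbitrary Order for Homogeneous Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Characteristic number, higher-order contact, Semple bundle,
stable map, quantum cohomology.}
\subjclass{Primary 14N35, 14N10. Secondary 14C17.}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\pl}{{\mathbf P^1}}
\newcommand{\pp}{{\mathbf P^2}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\Wt}{{\widetilde W}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
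\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{abstract}
On a homogeneous variety, any list of conditions on the jets of a curve determines an associative deformation of quantum cohomology. First-order conditions in the plane give the contact cohomology of Ernstr\"om and Kennedy. A differential equation attached to the ring encodes the actual numbers of rational curves through a general point having any number of contacts, of any orders, with given subvarieties.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

The purpose of this paper is to extend contact cohomology to every order of contact and every homogeneous variety $X$. Ernstr\"om and Kennedy \cite{EK} used lifts of rational plane curves to the incidence variety to construct an associative product which records simple tangencies, and they predicted an analogue for other homogeneous varieties. Kock \cite{Kock} constructed one for simple tangency to hypersurfaces, on any nonsingular projective variety, by means of modified psi classes. For higher orders, Colley, Ernstr\"om and Kennedy \cite{CEK} point out two obstacles: the boundary of the space of stable lifts is not understood, and the varieties of higher-order data are far from homogeneous. Our arguments avoid both.

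Our products are parametrized by the cohomology of any nonsingular projective variety which is in correspondence with the $r$-jets of curves in $X$. One may take the Semple bundle of $r$th-order data, with its entire cohomology ring, or a variety parametrizing subvarieties to be osculated. Theorem \ref{main} says that all these products are associative, and Corollary \ref{iso} that each of them is isomorphic to the big quantum product at a suitable point. In section \ref{first} we recover the product of \cite{EK}, and that of \cite{Kock} for homogeneous $X$.

The product is the value at $z=0$ of a system of differential equations depending on a parameter $z$. We prove in sections \ref{char} and \ref{rec} that this system encodes the numbers
\begin{align*}
N_\beta(Z_1,\dots,Z_n)={}&\text{the number of marked maps $\pl\to X$ of class $\beta$ through a}\\
&\text{general point which satisfy the contact conditions $Z_1,\dots,Z_n$.}
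\end{align*}
Each $Z_i$ prescribes contact of any order with a subvariety, at an unspecified point or along a smaller subvariety. These are true counts, with no contribution from reducible curves. In the plane they include the number of rational curves through at least two general points having contacts of given orders with any collection of curves.

The usual proof of associativity requires a list of boundary divisors. We instead perturb a parametrized curve by jets of maps into the group acting on $X$, take the closure of the locus where the conditions hold, and restrict its class to the unperturbed curves. A cutting and pasting argument shows that this class factors, whatever its boundary may be, and Givental's localization argument \cite{Givental} then gives associativity. For the enumerative statement we count the zeros of a Jacobian determinant.

Two limitations should be stated. First, the structure constants themselves are virtual numbers, and the true numbers are read from a solution of the differential equations. An example in section \ref{first} shows that the simpler formula of \cite{EK} and \cite{Kock} already fails at second order. Second, we need one general point, and we do not obtain a closed recursion for the characteristic numbers. As in \cite{EK}, some initial data must be supplied; section \ref{rec} says which.

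A single triple contact in the plane is treated in \cite{CEK} and \cite{KockCusp}, contacts with one hypersurface in \cite{Gathmann}, and contacts at specified points in \cite{MS}. Virtual counts with tangencies appear in \cite{JY}, and relative quantum cohomology \cite{FWY} organizes virtual contacts with one divisor into a ring of infinite rank. The preprint \cite{CK} proposes a product with higher powers of modified psi classes, which we discuss in section \ref{first}. The passage from localization to a ring and a change of variables is familiar from mirror symmetry \cite{Givental,Iritani,CFK}. Our factorization resembles that of based maps to flag varieties \cite{FM}, and the use of a general point to exclude degenerate curves is in the spirit of Keel and Yu \cite{KY}.

\section{A localization formula}
\label{loc}

We work over $\C$, and $H^*$ denotes even cohomology with rational coefficients. Let $X=G/P$ be a projective homogeneous variety of dimension $N$, with $G$ connected and semisimple. Let $T_0=1,T_1,\dots$ be a homogeneous basis of $H^*(X)$, and write $c_1(\beta)=\int_\beta c_1(T_X)$.

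The \emph{graph space}
$$
W_{n,\beta}=\Mbar_{0,n}(X\times\pl,(\beta,1))
$$
is a nonsingular proper Deligne-Mumford stack \cite{FP}. A point consists of a curve with markings $p_1,\dots,p_n$, a map $f$ to $X$, and a map $\rho$ to $\pl$ which is an isomorphism on one component, the \emph{main} one. We put $t_i=\rho(p_i)$. Curves with no other component form a dense open substack $W^\circ$. We also allow the markings to be labeled by any finite set.

Let $\C^*$ act on $\pl$, with weight $z$ on the tangent line at $0$. Let $M_{A,\beta}\subset W_{A,\beta}$ be the locus where $f$ is constant on the main component, and all markings and other components lie over $0$. The constant value defines a smooth morphism $\ev\colon M_{A,\beta}\to X$. We have $M_{A,\beta}=\Mbar_{0,A\cup\{\star\}}(X,\beta)$, and its normal bundle has Euler class $\epsilon(z)=z(z-\psi_\star)$. The exceptions are the cases $\beta=0$, $|A|\le1$, in which $M_{A,\beta}=X$ and $\epsilon(z)=z^{|A|}$. The fixed locus of $W_{n,\beta}$ is the disjoint union of the stacks
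\begin{equation}
\label{fixed}
F=M_{A,\beta_1}\times_X M_{B,\beta_2},\qquad
A\sqcup B=\{1,\dots,n\},\quad \beta_1+\beta_2=\beta,
\end{equation}
the second factor being placed over $\infty$. The localization theorem takes the following form \cite{Givental,GP}.

\begin{lem}
\label{localize}
If an equivariant class $\omega$ on $W_{n,\beta}$ restricts on each $F$ to a product $\omega'_F\,\omega''_F$ of classes from the two factors, then
$$
\int_{W_{n,\beta}}\omega=\sum_F\int_X
\ev_*\Bigl(\frac{\omega'_F}{\epsilon(z)}\Bigr)\cup
\ev_*\Bigl(\frac{\omega''_F}{\epsilon(-z)}\Bigr).
$$
In particular the right side is a polynomial in $z$.
\end{lem}

\section{Conditions on jets}
\label{jets}

Let $J^rX$ be the variety of $r$-jets of maps $(\C,0)\to X$. By a \emph{condition} we mean a nonsingular connected projective variety $Y$ together with a closed irreducible subvariety $Z\subset J^rX\times Y$ which is preserved by reparametrization of jets. Here are the main examples.
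\begin{enumerate}
\item \emph{Incidence}: $Y=X$, and $Z$ is the graph of the projection $J^rX\to X$.
\item \emph{Lifting of order $r$}: $Y$ is the $r$th Semple bundle of $X$ (see \cite{Demailly}), and $Z$ is the closure of the graph of the map taking an immersed jet to its $r$th-order datum. For $r=1$ this is the variety of tangent directions.
\item \emph{Contact}: $Y$ is a point, and $Z$ is the closure of the set of jets having a given order of contact with a given subvariety at a nonsingular point.
\end{enumerate}
Fix a finite list of conditions which includes incidence. From now on $Y$ and $Z$ denote the disjoint unions over this list, and dimensions are computed on one component of $Y^n$ at a time.

For $t_1,\dots,t_n\in\pl$, consider the group of morphisms $g$ from the finite subscheme $(r+1)(t_1+\dots+t_n)$ of $\pl$ to $G$. These groups form a smooth group scheme over $(\pl)^n$. Let $\Wt_{n,\beta}$ be its pullback to $W_{n,\beta}$, and regard $W_{n,\beta}$ as the identity section. A point of $\Wt_{n,\beta}$ has a \emph{perturbed jet} $j_i$ at each marking, namely the $r$-jet at $p_i$ of $(g\circ\rho)\cdot f$.

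For a set $A$ of markings, consider the locus in $\Wt_{n,\beta}\times Y^A$ where
\begin{equation}
\label{cond}
(j_i,\eta_i)\in Z\quad\text{for all } i\in A;
\end{equation}
here $\eta_i$ is the point of the $i$th copy of $Y$. Let $\Gamma_A$ be the closure of the part of this locus lying over $W^\circ$. Wherever the markings in $A$ are on the main component, the group acts transitively on the tuples $(j_i)_{i\in A}$. There the locus (\ref{cond}) is flat over $W_{n,\beta}$, with reduced fibers of the expected codimension, and so it coincides with $\Gamma_A$.

When $A$ is the set of all markings we write $\Gamma_{n,\beta}$, or just $\Gamma$. It is invariant under the automorphisms of $\pl$. We denote by $\gamma_{n,\beta}$ the restriction of its equivariant class to $W_{n,\beta}\times Y^n$, and by $\gamma^0_{n,\beta}(z)$ the further restriction to $M_{n,\beta}\times Y^n$. Increasing $r$ replaces $\Gamma$ by a smooth pullback, so it does not change these classes.

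\begin{lem}
\label{forget}
On the components of $Y^{n+1}$ whose last factor is the incidence condition, $\gamma_{n+1,\beta}$ is the pullback of $\gamma_{n,\beta}$ times the class of the graph of evaluation at $p_{n+1}$.
\end{lem}
\begin{proof}
The forgetful morphism $\Wt_{n+1,\beta}\to\Wt_{n,\beta}$ is flat with reduced fibers, so the inverse image of $\Gamma_{n,\beta}$ is $\Gamma_{\{1,\dots,n\}}$. Over the latter, $\Gamma_{n+1,\beta}$ is the graph of the perturbed evaluation map.
\end{proof}

Now fix one of the loci $F$ of (\ref{fixed}), and let $S$ be the germ of an analytic chart of $\Wt_{n,\beta}$ at a point of $F$.

\begin{lem}
\label{splice}
There is a holomorphic germ $\sigma\colon S\times S\to S$, with $\sigma(s,s)=s$, having the following property. The marked curve of $\sigma(s_1,s_2)$, with its map $\rho$, the classes of its non-main components and its perturbed jets, agrees with that of $s_1$ over $\{|t|<2\}$ and with that of $s_2$ over $\{|t|>1/2\}$.
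\end{lem}
\begin{proof}
At the center of $S$ the main component maps to a point $o\in X$. Let $U$ be the unipotent radical of a parabolic subgroup opposite to the stabilizer of $o$. It maps isomorphically onto a neighborhood $U\cdot o$ of $o$. For $s_1,s_2\in S$, the annulus $1/2<|t|<2$ carries no markings or nodes, and on it the two maps to $X$ have the form $f_i=u_i\cdot o$, with $u_i$ holomorphic and $U$-valued.

We can write
$$
u_2u_1^{-1}=g_\infty^{-1}g_0,
$$
where $g_0$ and $g_\infty$ are $U$-valued and holomorphic on the discs $\{|t|<2\}$ and $\{|t|>1/2\}$ of $\pl$. For a vector group this is the splitting of a Laurent series. In general, solve the problem modulo a central vector subgroup, lift the solution, and split the discrepancy. The factors so obtained depend holomorphically on $(s_1,s_2)$, and are trivial when $s_1=s_2$.

On the annulus $g_0f_1=g_\infty f_2$. Glue the first curve over $\{|t|<2\}$, with the map $g_0f_1$, to the second curve over $\{|t|>1/2\}$, with the map $g_\infty f_2$. Multiply the perturbation of $s_1$ near $0$ on the right by $g_0^{-1}$, and that of $s_2$ near $\infty$ by $g_\infty^{-1}$. The perturbed jets are then unchanged. The result is a deformation of the center of $S$, parametrized by $S\times S$, and $\sigma$ is its classifying map.
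\end{proof}

\begin{lem}
\label{dimension}
Let $K_1\subset S\times Y^A$ and $K_2\subset S\times Y^B$ be closed analytic subsets. Suppose that, for $i=1,2$, the relation $(s_i,\eta)\in K_i$ implies $(\sigma(s_1,s_2),\eta)\in K_i$. Then
$$
\dim (K_1\times_SK_2)\le\dim K_1+\dim K_2-\dim S.
$$
\end{lem}
\begin{proof}
Identify $S$ with the germ of a vector space, and put
$$
\Psi(s,u)=\bigl(\sigma(s,s+u),\ \sigma(s-u,s)\bigr).
$$
The partial derivatives $\sigma_1,\sigma_2$ of $\sigma$ at the origin have sum $1$. Hence
$d\Psi(\dot s,\dot u)=(\dot s+\sigma_2\dot u,\ \dot s-\sigma_1\dot u)$
is invertible. Thus $\Psi$ induces an injection of $(K_1\times_SK_2)\times S$ into $K_1\times K_2$.
\end{proof}

\begin{prop}
\label{factor}
The restriction of $\gamma_{n,\beta}$ to $F\times Y^n$ is
$\gamma^0_{A,\beta_1}(z)\,\gamma^0_{B,\beta_2}(-z)$.
\end{prop}
\begin{proof}
In a chart $S$, let $\partial_0$ and $\partial_\infty$ be the loci where the curve has a non-main component near $0$ and near $\infty$. The point $\sigma(s_1,s_2)$ is in $\partial_0$ exactly when $s_1$ is. Off $\partial_0$ the set $\Gamma_A$ is defined by (\ref{cond}), and it is the closure of this part. By continuity, both $\Gamma_A$ and $\Gamma_A\cap\partial_0$ satisfy the hypothesis on $K_1$. Likewise $\Gamma_B$ and $\Gamma_B\cap\partial_\infty$ satisfy the hypothesis on $K_2$.

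Every component of $\Gamma_A\times_S\Gamma_B$ has dimension at least $\dim\Gamma_A+\dim\Gamma_B-\dim S$. Since $\dim(\Gamma_A\cap\partial_0)<\dim\Gamma_A$, Lemma \ref{dimension} shows that no component lies over $\partial_0$. Similarly none lies over $\partial_\infty$. Away from these loci the two sets of jets move independently, so the intersection is generically transverse and equals $\Gamma$. Discarding the components which miss $F\times Y^n$, we obtain
\begin{equation}
\label{product}
[\Gamma]=[\Gamma_A]\cdot[\Gamma_B],
\end{equation}
an equality of invariant cycles on an invariant Zariski neighborhood of $F\times Y^n$.

Next let $L\subset\Wt_{n,\beta}$ be the locus where the fiber of $\rho$ over $\infty$ carries exactly the markings $B$ and the class $\beta_2$. It is nonsingular and invariant, and it contains $F$. Since $\ev\colon M_{B,\beta_2}\to X$ is smooth, so is the morphism $\lambda\colon L\to\Wt_{A,\beta_1}$ which discards the data over $\infty$. Lemma \ref{dimension}, with $K_2=L\times Y^B$, shows that near $F$ no component of $\Gamma_A\cap L$ lies over $\partial_0$. The same holds for $\lambda^{-1}\Gamma_{A,\beta_1}$, by flatness. Off $\partial_0$ both are the reduced locus (\ref{cond}), of the expected codimension. So $[\Gamma_A]$ restricts on $L$, near $F$, to $\lambda^*[\Gamma_{A,\beta_1}]$, and therefore on $F$ to $\gamma^0_{A,\beta_1}(z)$.

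The automorphism $t\mapsto1/t$ shows in the same way that $[\Gamma_B]$ restricts to $\gamma^0_{B,\beta_2}(-z)$. Now use (\ref{product}).
\end{proof}

\section{The contact product of arbitrary order}
\label{prod}

Let $\delta$ be the general element of $H^*(Y)$. Its component in the incidence summand $H^*(X)$ is $\sum x_aT_a$, and we call its other coordinates $y_1,y_2,\dots$. Let $R=\Q[[q,x,y]]$, where $q^\beta$ runs over the effective classes, and let $R_z=\Q[z][[q,x,y]]$. For $\alpha_1,\dots,\alpha_k$ in $H^*(X)\subset H^*(Y)$ we define an element of $R$ by the non-equivariant integrals
\begin{equation}
\label{correlator}
\langle\alpha_1,\dots,\alpha_k\rangle=
\sum_{n,\beta}\frac{q^\beta}{n!}
\int_{W_{k+n,\beta}\times Y^{k+n}}
\gamma_{k+n,\beta}\cdot
(\alpha_1\otimes\dots\otimes\alpha_k\otimes\delta^{\otimes n})
\prod_{i=1}^kt_i^*[\mathrm{pt}].
\end{equation}
The constant term of $\langle\alpha_1,\alpha_2\rangle$ is the Poincar\'e pairing, so this form is nondegenerate over $R$. The \emph{contact product} on $H^*(X)\otimes R$ is defined by
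$$
\langle\alpha_1*\alpha_2,\alpha_3\rangle=\langle\alpha_1,\alpha_2,\alpha_3\rangle
\quad\text{for all }\alpha_3.
$$
We also introduce the series
\begin{equation}
\label{series}
\calI(z)=\sum_{n,\beta}\frac{q^\beta}{n!}
\ev_*\Bigl(\frac1{\epsilon(z)}\int_{Y^n}\gamma^0_{n,\beta}(z)\,\delta^{\otimes n}\Bigr)
\in H^*(X)[z,z^{-1}][[q,x,y]]
\end{equation}
and the operators $D_a=z\,\partial/\partial x_a$.

\begin{thm}
\label{main}
For every homogeneous variety $X$ and every list of conditions, $*$ makes $H^*(X)\otimes R$ a commutative and associative ring with unit $T_0$. Moreover there are unique elements $C_{ab}^c(z)\in R_z$ such that
\begin{equation}
\label{qde}
D_aD_b\,\calI=\sum_cC_{ab}^c(z)\,D_c\,\calI,
\end{equation}
and we have $T_a*T_b=\sum_cC_{ab}^c(0)\,T_c$.
\end{thm}
\begin{proof}
Let $E$ be a product of $k$ operators, each of the form $z\,\partial/\partial x_a$ or $z\,\partial/\partial y_j$. Form the equivariant analogue of (\ref{correlator}) with $k+1$ distinguished markings. The first $k$ carry the classes on $Y$ corresponding to the factors of $E$, each multiplied by $t_i^*[0]$. The last carries $T_e$, multiplied by $t_{k+1}^*[\infty]$. At the fixed points $0$ and $\infty$ the class $[0]$ restricts to $z$ and $0$, while $[\infty]$ restricts to $0$ and $-z$. By Lemma \ref{localize} and Proposition \ref{factor}, this sum of integrals equals
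\begin{equation}
\label{pairing}
\int_X(E\calI)(z)\cup(D_e\calI)(-z).
\end{equation}
Hence (\ref{pairing}) lies in $R_z$.

The constant term of $D_c\calI$ is $T_c$. So $E\calI=\sum_cE^c\,D_c\calI$ for unique coefficients $E^c\in\Q[z,z^{-1}][[q,x,y]]$, and (\ref{pairing}) equals $\sum_cE^cg_{ce}$, where
$$
g_{ce}=\int_X(D_c\calI)(z)\cup(D_e\calI)(-z).
$$
The matrix $(g_{ce})$ has entries in $R_z$ and its constant term is the Poincar\'e pairing, so it is invertible over $R_z$. Thus $E^c\in R_z$. In other words, the free module
$$
\calL=\bigoplus_cR_z\,D_c\calI
$$
is preserved by all the operators $E$. The case $E=D_aD_b$ is (\ref{qde}). In this case, setting $z=0$ in (\ref{pairing}) gives
$$
\langle T_a,T_b,T_e\rangle=\sum_cC_{ab}^c(0)\langle T_c,T_e\rangle,
$$
which is the formula for $T_a*T_b$.

Identify $\calL/z\calL$ with $H^*(X)\otimes R$ by sending $D_c\calI$ to $T_c$. On this quotient $D_a$ is $R$-linear, and it acts as multiplication by $T_a$ for the product $*$. The $D_a$ commute with each other. Therefore $T_a*T_b=T_b*T_a$, and
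$$
T_a*(T_b*T_c)=T_a*(T_c*T_b)=T_c*(T_a*T_b)=(T_a*T_b)*T_c.
$$

Finally, Lemma \ref{forget} allows us to apply the usual string and divisor equations to the morphisms $M_{n+1,\beta}\to M_{n,\beta}$. If $\calI_\beta$ is the coefficient of $q^\beta$ and $D_h$ is the operator corresponding to a divisor class $h$, they read
\begin{equation}
\label{divisor}
D_0\calI=\calI,\qquad D_h\calI_\beta=\bigl(h+(h\cdot\beta)z\bigr)\calI_\beta.
\end{equation}
The first of these shows that $T_0$ is the unit.
\end{proof}

At $y=0$ we obtain the big quantum product $\circ_x$. This follows from Lemma \ref{forget}, because $W_{n+3,\beta}$ is birational to $\Mbar_{0,n+3}(X,\beta)\times(\pl)^3$.

\begin{cor}
\label{iso}
There is an element $\tau\in H^*(X)\otimes R$, congruent to $x$ modulo $y$, such that $T_a\mapsto\partial\tau/\partial x_a$ is an isomorphism from the contact ring onto the big quantum ring with product $\circ_\tau$.
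\end{cor}
\begin{proof}
Replace $y$ by $sy$. Since $z\,\partial\calI/\partial y_j\in\calL$, we have
\begin{equation}
\label{flow}
\frac{\partial\calI}{\partial s}=\sum_c\xi^c(z)\frac{\partial\calI}{\partial x_c},
\end{equation}
where the $\xi^c$ contain no negative powers of $z$ and vanish at $y=0$. Put $\nabla=\partial/\partial s-\sum\xi^c(0)\,\partial/\partial x_c$, so that $\nabla\calI\in\calL$. Solve $\nabla\tau=0$ with $\tau=x$ at $s=0$, and take $(\tau,s)$ as coordinates. Then $\nabla$ becomes $\partial/\partial s$. It commutes with the operators $D'_a=z\,\partial/\partial\tau_a$, and hence preserves $\calL$.

As operators on $\calL/z\calL$ we have $D'_aD'_b=\sum K_{ab}^cD'_c$, where the $K_{ab}^c$ are the structure constants of $*$ in the new basis. Taking the commutator with $\nabla$ shows that they do not depend on $s$. Now compare $s=0$ with $s=1$.
\end{proof}

Homogeneity was needed only to construct and factor the classes $\gamma$. For an arbitrary nonsingular projective variety, choose an embedding in a projective space, pull these classes back to the graph spaces of the variety, use its own cohomology at the incidence markings, and integrate against virtual fundamental classes. Lemma \ref{localize} remains true \cite{GP}, and with it the proof of Theorem \ref{main}.

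\section{The first-order case}
\label{first}

Suppose that $N\ge2$. Let $\pi\colon Y_1\to X$ be the bundle of tangent hyperplanes, let $\calQ$ be the tautological quotient line bundle of $\pi^*T_X$, and let $\zeta=c_1(\calQ)$. Consider the condition that a $1$-jet be centered at $\pi(\eta)$ and have its derivative in the hyperplane $\eta$. For $X=\pp$ this is lifting of order one, and $Y_1$ is the incidence variety. We put $x=0$, so that $\delta\in H^*(Y_1)$. Let $T^c$ be the dual basis, and let $\overline\psi_i$ be the modified psi class, pulled back from the space with the single marking $p_i$.

\begin{prop}
\label{compare}
For this condition,
\begin{equation}
\label{kock}
T_a*T_b=T_a\cup T_b+\exp(2\pi_*\delta)\cup\sum_c\calP_{abc}\,T^c,
\end{equation}
where
$$
\calP_{abc}=\sum_{n,\ \beta\neq0}\frac{q^\beta}{n!}
\int_{\Mbar_{0,n+3}(X,\beta)}\ev_1^*T_a\,\ev_2^*T_b\,\ev_3^*T_c
\prod_{i>3}\bigl(\ev_i^*\pi_*(\zeta\delta)+\overline\psi_i\ev_i^*\pi_*\delta\bigr).
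$$
This is the product of \cite{Kock} with parameters $\pi_*(\zeta\delta)$ and $\pi_*\delta$. For $X=\pp$ and $q=1$ it is the product of \cite{EK}.
\end{prop}
\begin{proof}
Let $\calC\to W=W_{k,\beta}$ be the universal curve, with relative dualizing sheaf $\omega$. The differential of $f$ gives a section of $\omega\otimes\calQ$ on $\calC\times_XY_1$. Let $\Lambda\subset W\times Y_1$ be the image of its zero locus. Each fiber of $\Lambda\to W$ consists of hyperplanes tangent to the image curve and of finitely many fibers of $\pi$, so it has dimension at most $N-1$.

We compare two classes on $W\times Y_1^n$. The first, which computes (\ref{correlator}) by Lemma \ref{forget}, is the push-forward of the intersection of $\Gamma_{\{k+1,\dots,k+n\}}$ with the identity section. The second is the push-forward of $\prod c_1(\omega_i\otimes\calQ_i)$ from the $n$th fiber power of $\calC\times_XY_1$ over $W$. Both are represented by cycles of dimension $\dim W+n(N-1)$ on the $n$th fiber power of $\Lambda$. Such a cycle is determined by its restriction over $W^\circ$.

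Over $W^\circ$ we may replace $W_{k+n,\beta}$ by its birational image $W^\circ\times(\pl)^n$. The perturbed derivatives give $n$ sections of the bundles $\omega_i\otimes\calQ_i$. The coincidence of $l\ge2$ of these markings has codimension $l-1$. Their sections then impose $l$ more conditions, unless the common derivative vanishes, which imposes $N$. In both cases the total exceeds $l$. So the common zero locus has no component over a diagonal, and it is the image of $\Gamma_{\{k+1,\dots,k+n\}}$. The two classes therefore agree.

It follows that
$$
\langle\alpha_1,\dots,\alpha_k\rangle=\sum_\beta q^\beta
\int_{W_{k,\beta}}\exp(\kappa)\prod_{i=1}^k\ev_i^*\alpha_i\,t_i^*[\mathrm{pt}],
$$
where $\kappa$ is the push-forward from $\calC$ of $f^*\pi_*(\zeta\delta)+c_1(\omega)f^*\pi_*\delta$. If $\beta=0$, then $\kappa=-2\pi_*\delta$. If $\beta\ne0$, then $\kappa$ is pulled back from $\Mbar_{0,0}(X,\beta)$, since stabilization changes $c_1(\omega)$ only by exceptional divisors. Thus the terms with $\beta\neq0$ vanish for $k=2$ and sum to $\calP_{abc}$ for $k=3$. This gives (\ref{kock}).

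In the plane the general map is an immersion, so our cycle is the closure of the locus of $n$-tuples of points on its lift. Hence $\calP_{abc}$ is a third derivative of the potential of stable lifts. In the coordinates of \cite[Section 6]{EK} we have $\pi_*\delta=y_3+y_4h+y_5h^2$, where $h$ is the class of a line. So
$$
\exp(2\pi_*\delta)=e^{2y_3}\bigl(1+2y_4h+(2y_4^2+2y_5)h^2\bigr),
$$
and (\ref{kock}) is the formula for the product obtained there.
\end{proof}

The shape of (\ref{kock}) cannot be kept at second order. Let $n_d$ be the number of rational plane curves of degree $d$ through $3d-4$ general points which have a triple contact with a general germ at its center. Let $x_2$ record points and $y$ record such contacts, so that the generating function begins
$$
\calP=qe^{x_1}\frac{x_2^2}{2}+\dots+
y\Bigl(n_2q^2e^{2x_1}\frac{x_2^2}{2}+n_3q^3e^{3x_1}\frac{x_2^5}{5!}+\dots\Bigr)+\dots.
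$$
Suppose that (\ref{kock}), formed with the third derivatives of $\calP$, were associative, with the exponential replaced by any element of $1+yH^*(\pp)[[y]]$. The coefficient of $q^3x_2^2y$ in the associativity equation does not involve this element, and is the same as in $\calP_{222}=\calP_{112}^2-\calP_{111}\calP_{122}$. It gives $n_3=6n_2$. But $n_2=1$ and $n_3=9$: in the relevant pencil of cubics, the member singular at the center of the germ accounts for three of the twelve singular members.

The same test applies to the formula proposed in \cite{CK}. If $y$ records the insertion $\overline\psi{}^2h^2$, the topological recursion relation gives $n_2=1$ and $n_3=7$. So that formula is not associative as written.

\section{Characteristic numbers}
\label{char}

A \emph{contact condition} is given by irreducible subvarieties $V_1\subset\dots\subset V_l\neq X$ and integers $0<k_1<\dots<k_l$, where a general point of $V_1$ is nonsingular on every $V_j$. A germ $(\C,0)\to X$ \emph{satisfies} the condition if it is centered at a point of $V_1$ which is nonsingular on every $V_j$, and the ideal of each $V_j$ vanishes along it to order at least $k_j$. In suitable local coordinates $w_1,\dots,w_N$ this reads
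\begin{equation}
\label{orders}
\ord w_\nu\ge m_\nu\qquad(\nu=1,\dots,N)
\end{equation}
for certain $m_\nu\ge0$. We call $c=\sum m_\nu-1$ the \emph{weight} of the condition. In the plane, for example, contact of order $k$ with a curve has weight $k-1$ at an unspecified point and weight $k$ at a specified one. We take $r\ge k_l$, let $Y$ be a point, and let $Z$ be the closure of the set of jets of such germs.

Let $Z_1,\dots,Z_n$ be contact conditions of weights $c^1,\dots,c^n$. They need not be distinct or in general position. For $\beta\ne0$ put
$$
v=c_1(\beta)-2-\sum_ic^i.
$$
When $v=0$, let $N_\beta(Z_1,\dots,Z_n)$ be the number of isomorphism classes of maps $f\colon\pl\to X$ of class $\beta$, with distinct markings $\star,p_1,\dots,p_n$, such that $f(\star)$ is a given general point $o$ and $f$ satisfies $Z_i$ at $p_i$. For a list of contact conditions with variables $y_1,y_2,\dots$, put
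$$
\calN=\sum\frac{q^\beta}{n!}N_\beta(Z_{i_1},\dots,Z_{i_n})\,y_{i_1}\cdots y_{i_n},
$$
summed over all $\beta\neq0$ and all sequences of indices for which $v=0$.

\begin{thm}
\label{enum}
The numbers $N_\beta(Z_1,\dots,Z_n)$ are finite, and at $x=0$ we have
$$
\int_X[o]\cup\calI=1+\frac{\calN}{z^2}+O(z^{-3}).
$$
If $N\ge2$ and one of the $Z_i$ is passage through a second general point, then every map counted by $N_\beta(Z_1,\dots,Z_n)$ is birational onto its image.
\end{thm}

Fix $\beta\ne0$ and $Z_1,\dots,Z_n$. Write $M=M_{n,\beta}$, and let $H\subset M$ be the locus of maps with irreducible source which satisfy the conditions, with the scheme structure given by (\ref{orders}). Let $M_o$ and $H_o$ be the fibers of $\ev$ over $o$.

\begin{lem}
\label{transverse}
For general $o$, the equations (\ref{orders}) cut out $H_o$ transversally in $M_o$, so that $H_o$ has pure dimension $v$. If $v=0$, each map in $H_o$ is an immersion away from the $p_i$.
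\end{lem}
\begin{proof}
For $f\in H_o$, let $\calE\subset f^*T_X$ be the sheaf of sections whose components at each $p_i$ satisfy (\ref{orders}). Let $\calF$ be the cokernel of
$$
df\colon T_{\pl}(-p_1-\dots-p_n)\to\calE.
$$
It has rank $N-1$ and degree $v$, and the Zariski tangent space of $H_o$ is $H^0(\calF(-\star))$. Since $o$ is general, generic smoothness shows that the tangent space of $H$ at $f$ maps onto $T_oX$. So $\calF$ is generated at $\star$ by its global sections, and $H^1(\calF(-\star))=0$. Thus the tangent space of $H_o$ has dimension $v$, which is $\dim M_o$ minus the number of equations. If $v=0$ then $\calF$ is a trivial vector bundle, so $df$ vanishes only at the $p_i$.
\end{proof}

The next lemma takes the place of a classification of boundary divisors.

\begin{lem}
\label{boundary}
Suppose that $v\le0$, and that $K$ is an irreducible component of $\Gamma\cap M$ which dominates $X$ under $\ev$. Then $v=0$, and a general point of $K$ lies in $H$.
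\end{lem}
\begin{proof}
A dense open subset of $\Gamma$ consists of nonsingular curves whose perturbed jets satisfy the conditions. In a chart, resolve the singularities of $\Gamma$ so that the inverse images of $K$ and of the complement of this open set are divisors. Choose a component of the first divisor which dominates $K$, and take a slice at a general point. We obtain a map to $\Gamma$ from a polydisc with coordinates $(u_1,\dots,u_N,s)$. It sends $\{s\neq0\}$ into the open set and $\{s=0\}$ into $K$, and it sends the origin to a general point of $K$. Along $\{s=0\}$ the dual graph is constant and $\ev$ is a local isomorphism.

The perturbation $g$ is the identity when $s=0$. Represent $\log g$ by a polynomial in $t$ of degree less than $(r+1)n$, with coefficients holomorphic in $(u,s)$. Exponentiating and acting on $f$, we obtain a holomorphic map $\Phi$ to $X$ from the part of the family of curves where $\rho\neq\infty$. It equals $f$ for $s=0$, and satisfies the conditions for $s\ne0$.

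Let $B$ be the curve lying over $0\in\pl$ at the origin of the polydisc. If $\star$ lies on a contracted component of $B$, remove the maximal connected contracted subcurve containing it. This subcurve carries none of the $p_i$, since it maps to a general point of $X$. What remains is a union of trees $B_1,\dots,B_l$, of classes $\beta_1,\dots,\beta_l$. Each $B_j$ was attached at a point $\star_j$ of a component $C_j$ which is not contracted. If nothing was removed we put $l=1$ and $\star_1=\star$; by stability this is the only case with $l=1$.

\emph{Counting zeros.} Fix $j$. Using three sections through $C_j$, choose a map $\theta$ from the family to $\pl$ which has degree one on each fiber and is an isomorphism on $C_j$. We can arrange that $\theta(\star_j)=\infty$ along $\{s=0\}$. At $\star_j$ the vectors $\partial\Phi/\partial u_i$ span $T_X$, and $\partial\Phi/\partial\theta$ is not identically zero on $C_j$. So, after renumbering the $u_i$, the Jacobian
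$$
\Delta=\frac{\partial\Phi}{\partial\theta}\wedge
\frac{\partial\Phi}{\partial u_1}\wedge\dots\wedge
\frac{\partial\Phi}{\partial u_{N-1}}
$$
is not identically zero on $C_j$. We now set $u_N=0$. Since $\Delta\,d\theta$ is regular on $C_j$ at $\star_j$, the order $m$ of $\Delta$ there is at least $2$.

Choose $\varrho$ so large that the region $\varrho\le|\theta|<\infty$ of $C_j$ contains no special point and no zero of $\Delta$, and maps into a coordinate ball of $X$. For small $(u,s)$ with $s\ne0$, the map $\Phi$ is defined on the disc $|\theta|\le2\varrho$, which contains the markings of $B_j$. The coordinate ball trivializes $\Phi^*\det T_X$ on the boundary circle. The number of zeros of $\Delta$ in the disc is the degree of this bundle relative to the trivialization, plus the winding number of $\Delta$. Both integers can be computed at the origin, where they are $c_1(\beta_j)$ and $-m$. Thus $\Delta$ has at most $c_1(\beta_j)-2$ zeros in the disc.

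Near $p_i$ use the coordinate $\vartheta=\theta-\theta(p_i)$; this does not change $\Delta$. For $s\neq0$ the function $w_\nu\circ\Phi$ is divisible by $\vartheta^{m_\nu}$. Hence so is the $\nu$th component of each of the vectors
\begin{equation}
\label{frame}
\vartheta\frac{\partial\Phi}{\partial\vartheta},\quad
\frac{\partial\Phi}{\partial u_1},\ \dots,\
\frac{\partial\Phi}{\partial u_{N-1}},\quad
\frac{\partial\Phi}{\partial s}.
\end{equation}
It follows that $\Delta$ vanishes at $p_i$ to order at least $c^i$. Summing over all $i$ and $j$ gives $\sum c^i\le c_1(\beta)-2l$, that is, $v\ge2(l-1)$. Therefore $v=0$ and $l=1$. Moreover, for $s\ne0$ the Jacobian vanishes to order exactly $c^i$ at $p_i$, and nowhere else in the disc.

\emph{Trivializing the family.} For $s\neq0$, and away from the markings, there is now a unique vector field
$$
\xi=\frac{\partial}{\partial s}+a\frac{\partial}{\partial\theta}
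+\sum_{i<N}b_i\frac{\partial}{\partial u_i}
$$
with $d\Phi(\xi)=0$. Near $p_i$, divide the $\nu$th components of the vectors (\ref{frame}) by $\vartheta^{m_\nu}$. The first $N$ vectors then form an invertible matrix, so the last is a combination of them with holomorphic coefficients. Hence $\xi$ extends holomorphically across the divisor traced by $p_i$, and is tangent to it.

On the annulus $\varrho<|\theta|<2\varrho$ the functions $a$ and $b_i$ are holomorphic at $s=0$ as well. Cauchy's formula in $\theta$ therefore extends them across $s=0$ on the whole disc. The extended field is transverse to $\{s=0\}$, and $\Phi$ is constant along its trajectories. So $\Phi$ extends to a holomorphic function of $(\theta,u,s)$, which shows that every component of $B$ other than $C_1$ is contracted. The divisors $\theta=\theta(p_i)$ are unions of trajectories and are disjoint for $s\ne0$, so they remain disjoint for $s=0$. By stability $B=C_1$. Finally, at each marking $\Phi$ takes a value which it takes at the same marking for some $s\neq0$, and (\ref{orders}) holds by continuity. So the central map lies in $H$.
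\end{proof}

\begin{proof}[Proof of Theorem \ref{enum}]
A term of (\ref{series}) with $\beta=0$ and $n>0$ is supported on a proper subvariety of $X$, and so contributes nothing. For $\beta\ne0$ we must evaluate
\begin{equation}
\label{term}
\int_{M_o}\frac{[\Gamma]}{z(z-\psi_\star)}.
\end{equation}
By homogeneity of degrees this is a rational multiple of $z^{-v-2}$, so we may assume that $v\le0$. For general $o$, Lemmas \ref{transverse} and \ref{boundary} show that $\Gamma\cap M_o$ is empty if $v<0$, and is contained in the finite set $H_o$ if $v=0$.

Let $v=0$ and $f\in H_o$. Since $f$ is an immersion at $\star$, it has no automorphisms. By Lemma \ref{transverse}, the equations (\ref{orders}) on the perturbed jets define near $f$ a nonsingular substack of $\Wt_{n,\beta}$ transverse to $M_o$. The singular curves form there a nonsingular divisor containing $M_o$. By transversality the substack is not contained in this divisor, so it coincides with $\Gamma$. Thus $\Gamma$ meets $M_o$ transversally in $H_o$, and (\ref{term}) equals $N_\beta(Z_1,\dots,Z_n)/z^2$.

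Now suppose that $N\geq 2$ and that $Z_1$ is passage through a general point $o'$. Exchanging the roles of $o$ and $o'$ shows that $f$ is an immersion at $p_1$. If $f$ were a multiple cover then, since $o$ is general, so would be all nearby maps in $H$. Each would have a second, unmarked point over $o'$. Every section of $\calF$ comes from a tangent vector to $H$, and so would vanish at this point. This is impossible, because $\calF$ is trivial of rank $N-1>0$.
\end{proof}

\section{Recursive relations}
\label{rec}

We first show how to recover the characteristic numbers from the coefficients of (\ref{qde}). Keep a list of contact conditions as in section \ref{char}. For $\alpha\in H^*(X)$, let $\phi_\beta(\alpha)$ be the coefficient of $q^\beta$ in $\int_X[o]\cup D_\alpha\calI$ at $x=0$. Let $h$ be an ample class. Extend $C_{ab}^c$ linearly in its lower indices, and let $C_{h\alpha,\beta}^c$ be the coefficient of $q^\beta$ in $C_{h\alpha}^c(z)$ at $x=0$.

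In class zero all the evaluation maps coincide, so that $D_\alpha\calI\equiv\alpha\cup\calI$ modulo $q$. Thus $C_{ab}^c(z)$ reduces modulo $q$ to the cup product. Also $\phi_0(T_0)=1$, and $\phi_0$ vanishes on the other basis elements. Combining (\ref{qde}) with (\ref{divisor}), we find
\begin{equation}
\label{recursion}
(h\cdot\beta)\,z\,\phi_\beta(\alpha)=\phi_\beta(h\cup\alpha)+
\sum_{\substack{\beta_1+\beta_2=\beta\\ \beta_1\neq0}}\sum_c
C_{h\alpha,\beta_1}^c\,\phi_{\beta_2}(T_c).
\end{equation}
This determines every $\phi_\beta(\alpha)$, by induction on $\beta$ and descending induction on the degree of $\alpha$. By Theorem \ref{enum}, the coefficient of $z^{-2}$ in $\phi_\beta(T_0)$ is the generating function for the characteristic numbers of class $\beta$.

There is also a recursion on the number of conditions. Let $\calI^{(n)}$ be the part of $\calI$ of degree $n$ in $y$, so that $\calI^{(0)}$ is Givental's $J$-function. Equation (\ref{flow}) says that
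\begin{equation}
\label{reconstruct}
n\,\calI^{(n)}=\sum_{k=1}^n\sum_c\xi_k^c(z)\,
\frac{\partial\calI^{(n-k)}}{\partial x_c},\qquad \xi_k^c\in R_z.
\end{equation}
Since $D_c\calI^{(0)}=T_c+O(z^{-1})$, the coefficients $\xi_n^c$ are determined by the earlier ones and by the part of $z\calI^{(n)}$ with nonnegative powers of $z$. Then (\ref{reconstruct}) gives the rest of $\calI^{(n)}$. Hence all the numbers $N_\beta(Z_1,\dots,Z_n)$ are determined by the ordinary Gromov-Witten invariants of $X$ together with these nonnegative parts, which are the initial data mentioned in the introduction. For $n>0$, Theorem \ref{enum} shows that their components along $T_0$ vanish at $x=0$. We do not know a general formula for the other components.

\end{document}
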